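\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The Alon--Dubiner theorem for finite groups]{The Alon--Dubiner theorem for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Erd\H{o}s--Ginzburg--Ziv constant $\mathsf s(G)$ of a finite group $G$ is the least length that forces a sequence over $G$ to have a product-one subsequence with exactly $\exp(G)$ terms. In 1995, Alon and Dubiner showed that $\mathsf s(G)=O_r(\exp(G))$ for abelian groups of rank $r$. We extend their theorem to all finite groups of rank $r$. More precisely, $\mathsf s(G)-\exp(G)$ has the same order of magnitude as the largest element order of $G$. We also show that a group of order at most $m^r$ with element orders at most $m$ has small Davenport constant at most $(r+o(1))m$. This is asymptotically sharp, and it extends a theorem of Girard on $C_m^r$. Both results come from a structure theorem for the products of a prescribed number of terms of a sequence.
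\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 11P70, 20D60}

\keywords{Erd\H{o}s--Ginzburg--Ziv constant, product-one sequence, Davenport constant, finite group of bounded rank}

\maketitle

\section{Introduction and main results}

Throughout, $G$ is a finite group in multiplicative notation. A sequence over $G$ is {\sl product-one} if its terms multiply to $1$ in some order. For a positive multiple $n$ of $\exp(G)$, let $\mathsf s_n(G)$ be the least $t$ such that any $t$ elements of $G$, repetitions allowed, include $n$ that form a product-one sequence. The two classical cases are $\mathsf s(G)=\mathsf s_{\exp(G)}(G)$ and $\mathsf E(G)=\mathsf s_{|G|}(G)$. The {\sl small Davenport constant} $\mathsf d(G)$ is the largest length of a sequence without a nonempty product-one subsequence. Write $\mathsf M(G)$ for the largest order of an element of $G$. Adding $n-1$ copies of $1$ to a sequence that attains $\mathsf d(G)$ shows that
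\begin{equation}\label{lower}
\mathsf s_n(G)\geq n+\mathsf d(G)\geq n+\mathsf M(G)-1 .
\end{equation}

The subject began in 1961 with the formula $\mathsf E(C_n)=2n-1$ of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}. Olson \cite{O} proved $\mathsf E(G)\leq 2|G|-1$ for all finite groups in 1976. Gao \cite{G} proved $\mathsf E(G)=|G|+\mathsf d(G)$ for abelian groups in 1996. For non-cyclic groups, Gao and Li \cite{GL} conjectured the bound $\mathsf E(G)\leq 3|G|/2$. It was established for odd order by Gao, Li and Qu \cite{GLQ}, for $4\nmid |G|$ by Zhao and Wang \cite{ZW}, and in general by Qu \cite{Q}.

The shortest admissible length $n=\exp(G)$ behaves differently. Harborth \cite{H} observed that $\mathsf s(C_n^r)\geq 2^r(n-1)+1$, and Reiher \cite{R} proved equality for $r=2$. The basic result in arbitrary rank is the theorem of Alon and Dubiner \cite{AD}: an abelian group of rank $r$ satisfies $\mathsf s(G)\leq C(r)\exp(G)$. See \cite{HZ,Z} for later work on the constant. For non-abelian groups, $\mathsf s(G)$ has been studied in special families, such as dihedral groups, dicyclic groups and split metacyclic $p$-groups \cite{BM,OZ,QWL}. The usual induction over a normal subgroup $N$ produces subsequences of length $\exp(N)\exp(G/N)$, which may be far too long. For the Heisenberg group of exponent $p$, it already gives the length $p^2$ in place of $p$.

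Our main result removes the commutativity assumption from the theorem of Alon and Dubiner. It also shows that the last term of \eqref{lower} has the correct order of magnitude. A group has {\sl rank} at most $r$ if each of its subgroups can be generated by $r$ elements.

\begin{theorem}\label{main}
For every $r\in\mathbb N$ there is a constant $C(r)$ with the following property. If $G$ is a finite group of rank at most $r$ and $n$ is a positive multiple of $\exp(G)$, then
$$n+\mathsf M(G)-1\leq \mathsf s_n(G)\leq n+C(r)\,\mathsf M(G).$$
In particular, $\mathsf s(G)\leq (C(r)+1)\exp(G)$.
\end{theorem}

The rank enters only through a bound on the order of the group. We work under the condition
\begin{equation}\label{hyp}
\mathsf M(G)\leq m\quad\text{and}\quad |G|\leq m^r ,
\end{equation}
where $m$ is a real number.

\begin{theorem}\label{general}
For every $r\in\mathbb N$ there is a constant $C(r)$ such that $\mathsf s_n(G)\leq n+C(r)m$ whenever $G$ satisfies \eqref{hyp} and $n\geq m$ is a multiple of $\exp(G)$.
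\end{theorem}

Behind these bounds is a structure theorem. For a nonempty sequence $T$, let $\langle T\rangle$ be the group generated by its terms. Let $H(T)$ be the smallest normal subgroup of $\langle T\rangle$ modulo which all terms of $T$ are equal. If $g$ is a term of $T$, then every product of $k$ terms of $T$ lies in $g^kH(T)$. We call $T$ {\sl $\nu$-full} if, for every integer $k$ with $\nu\leq k\leq |T|-\nu$, these products fill the whole coset $g^kH(T)$.

\begin{theorem}\label{structure}
For all $r\in\mathbb N$ and $\varepsilon>0$ there is an integer $t(r,\varepsilon)$ with the following property. If $G$ satisfies \eqref{hyp}, then every sequence over $G$, after the deletion of at most $\varepsilon m$ terms, can be partitioned into at most $t(r,\varepsilon)$ subsequences that are $\varepsilon m$-full.
\end{theorem}

For the Davenport constant the method gives the sharp coefficient. Girard \cite{Gi} proved that $\mathsf d(C_m^r)=(r+o(1))m$ for fixed $r$. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} recently showed that $\mathsf d(C_m^r)=r(m-1)$ for large $m$. We prove that $C_m^r$ is asymptotically extremal among all groups satisfying \eqref{hyp}.

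\begin{theorem}\label{davenport}
Let $r\in\mathbb N$ and $\varepsilon>0$. If $m$ is sufficiently large in terms of $r$ and $\varepsilon$, then every group $G$ satisfying \eqref{hyp} has
$$\mathsf d(G)\leq\Big(\frac{\log|G|}{\log m}+\varepsilon\Big)m\leq (r+\varepsilon)m .$$
\end{theorem}

\begin{remark}
Every finite group satisfies \eqref{hyp} with $m=\max\{\mathsf M(G),|G|^{1/r}\}$. So Theorem \ref{general} gives, for every finite group $G$ and every $r$,
$$\mathsf E(G)\leq |G|+C(r)\max\{\mathsf M(G),|G|^{1/r}\}.$$
\end{remark}

Our starting point is the dichotomy of Alon and Dubiner over $\mathbb F_p^r$: either exchanging terms makes the set of sums grow quickly, or many terms lie in a hyperplane. Zakharov \cite{Z} developed it into a decomposition of sequences over $\mathbb F_p^r$, which is the closest relative of Theorem \ref{structure}. We use the theorem of Breuillard and Tointon on finite groups of large diameter to obtain such a dichotomy in every group. The main additional difficulty is that each term placed in a product conjugates the later exchanges. The subgroup that replaces the hyperplane must therefore be normalized by the terms.

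The constants we obtain are not explicit. The classification of finite simple groups is used only to obtain $\mathsf M(G)$, rather than $\exp(G)$, in the upper bound of Theorem \ref{main}.

\section{Notation and Preliminaries}

Sequences are finite and unordered. We write $|S|$ for the length of $S$, and $T\mid S$ if $T$ is a subsequence of $S$. Terms are called {\sl distinct} if they occupy different positions, even when they are equal in $G$. Disjointness of subsequences is meant in the same sense. The set of products of $k$ distinct terms of $S$, in all orders, is denoted by $\Pi_k(S)$. For integers $a,b$, let $[a,b]=\{x\in\mathbb Z:a\leq x\leq b\}$.

Let $T'\mid T$ be nonempty. If the terms of $T'$ are equal modulo a normal subgroup $K$ of $\langle T\rangle$, then $H(T')\leq K$. In particular, $H(T')\leq H(T)$.

For $D\subseteq G$, the set of products of $\ell$ elements of $D$ is $D^\ell$. We call $D$ {\sl symmetric} if $1\in D=D^{-1}$. For a symmetric generating set $D$, let $\diam(G,D)$ be the least $\ell\geq0$ with $D^\ell=G$.

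The first lemma rests on the structure theorem for approximate groups of Breuillard, Green and Tao \cite{BGT}. Its constants do not depend on $|D|$.

\begin{lemma}\cite[Theorem 4.1]{BT}\label{flat}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. Let $D$ be a symmetric generating set of a finite group $G$, and suppose that $\Delta=\diam(G,D)\geq\max\{|G|^\varepsilon,C(\varepsilon)\}$. Then $G$ has a normal subgroup $N\subseteq D^{\lfloor\Delta^{4/5}\rfloor}$ such that $G/N$ has an abelian subgroup whose index and rank are at most $C(\varepsilon)$.
\end{lemma}

The second is Schreier's lemma. It is proved by inserting coset representatives between the letters of a word.

\begin{lemma}\label{schreier}
Let $D$ be a symmetric generating set of $G$, and let $Z\leq G$ have index $k$. Then every left or right coset of $Z$ meets $D^{k-1}$, and $Z\cap D^\ell\subseteq (Z\cap D^{2k-1})^\ell$ for all $\ell$.
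\end{lemma}

Part (i) of the next lemma is known \cite{KL}, and (ii) and (iii) are abelian versions of results in \cite{BT}. The proofs are short, so we give them. For a subset $X$ and a character $\chi$ of an abelian group, put $\widehat X(\chi)=\sum_{x\in X}\chi(x)$.

\begin{lemma}\label{abelian}
Let $Q$ be a symmetric generating set of a finite abelian group $Z$, and let $\Delta=\diam(Z,Q)$.
\begin{itemize}
\item[(i)] If $Z$ has rank at most $d$ and exponent $e$, then $\Delta\leq d(e-1)$.
\end{itemize}
Suppose moreover that $|Z|\leq m^r$, with $m$ large in terms of $r$, and put $\kappa=16^r$. There are $c,C>0$, depending only on $r$, such that:
\begin{itemize}
\item[(ii)] $|Q^R|\geq c(R/\Delta)^\kappa|Z|$ for all integers $R$ with $m^{3/4}\leq R\leq\Delta$;
\item[(iii)] if $\Delta\geq m^{4/5}$, then some nontrivial character $\chi$ of $Z$ satisfies $|\chi(z)-1|\leq C/\Delta$ for all $z\in Q$.
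\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ be a prime divisor of $e$, and let $Z'$ be the subgroup of $p$th powers. At most $d$ elements of $Q$ span $Z/Z'$, so $Z=Q^{d(p-1)}Z'$. The group $Z'$ has exponent $e/p$ and is generated by the $p$th powers of the elements of $Q$. Induction on $e$ gives $\Delta\leq d(p-1)+pd(e/p-1)=d(e-1)$.

(ii) As $|Z|\leq m^r$, some power $R_0\leq\sqrt m$ of $4$ satisfies $|Q^{4R_0}|\leq\kappa|Q^{R_0}|$. Following Ruzsa \cite{Ru}, choose a maximal $F\subseteq Q^{3R_0}$ for which the sets $xQ^{R_0}$, $x\in F$, are disjoint. Then $|F|\leq\kappa$ and $Q^{3R_0}\subseteq FQ^{2R_0}$. Iteration gives $Z=F^kQ^{2R_0}$ with $k=\lceil\Delta/R_0\rceil$.

Let $l=\lfloor R/(5\kappa R_0)\rfloor\geq1$ and $P=\{\prod_{x\in F}x^{a_x}:0\leq a_x<l\}$. Then $PQ^{2R_0}\subseteq Q^R$, and $F^k$ is covered by $\lceil (k+1)/l\rceil^\kappa$ translates of $P$. So $O_r((\Delta/R)^\kappa)$ translates of $Q^R$ cover $Z$.

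(iii) Choose an integer $R$ between $\Delta/8$ and $\Delta/4$ with $|Q^{R+1}\setminus Q^R|\leq10|Z|/\Delta$, and put $X=Q^R$. By (ii), $|X|\geq c'|Z|$ with $c'=c'(r)>0$. Since $X^3\neq Z$, the threefold convolution of the indicator function of $X$ has a zero. By Fourier inversion and Parseval's identity, some nontrivial $\chi$ satisfies $|\widehat X(\chi)|\geq|X|^2/|Z|$. For $z\in Q$ we have
$$|\chi(z)-1|\,|\widehat X(\chi)|\leq 2|Xz\setminus X|\leq 20|Z|/\Delta,$$
and (iii) follows.
\end{proof}

The last lemma is needed only for Theorem \ref{davenport}.

\begin{lemma}\cite[Section 4.1]{GGWZ}\label{cover}
Let $B$ be an integer $\rho\times t$ matrix of rank $\rho$, and let $B_I$ be its submatrix on the columns $I\subseteq[1,t]$. Let $\lambda_1,\ldots,\lambda_t>0$ satisfy
$$\sum_{j\notin I}\lambda_j>\rho-\rank B_I\quad\text{whenever }\rank B_I<\rho .$$
Then for every $y\in\mathbb R^\rho$ there is $\xi\in\prod_j(0,\lambda_j)$ with $B\xi\equiv y\pmod{\mathbb Z^\rho}$.
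\end{lemma}

\section{Proof of Theorem \ref{structure}}

In this section $G$ satisfies \eqref{hyp}, and $m$ is large in terms of $r$. The letters $c,C$ denote positive constants that depend only on $r$ and may change from line to line. Put $L=\lceil r\log_2m\rceil+1$. Every chain of subgroups of $G$ has at most $L$ members.

Given a nonempty sequence $T$ and a term $g$ of $T$, we write $H=H(T)$ and define the symmetric sets
$$D_j=\{g^iab^{-1}g^{-i}: a,b\text{ terms of }T,\ 0\leq i<j\}\subseteq H\qquad(j\geq1).$$
The group $\langle T\rangle$ is generated by $g$ and $D_1$. So a subgroup of $H$ that contains $D_1$ and is normalized by $g$ equals $H$. Consequently, if $K\leq H$ is normal in $\langle T\rangle$, then
\begin{equation}\label{chain}
\langle D_j\rangle K=\langle D_{j+1}\rangle K\quad\text{implies}\quad\langle D_j\rangle K=H .
\end{equation}
In particular, $H=\langle D_L\rangle$. We first show that, modulo a subgroup consisting of short words, a bounded number of conjugations is enough.

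\begin{lemma}\label{subgroups}
There are subgroups $N\leq Z\leq H$, both normal in $\langle T\rangle$, and positive integers $d,J\leq C$ such that
\begin{itemize}
\item[(i)] $N\subseteq D_{2L}^{\lfloor m^{5/6}\rfloor}$;
\item[(ii)] $[H:Z]\leq C$, and $Z/N$ is abelian of rank at most $d$;
\item[(iii)] $H=\langle D_J\rangle N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta_0=\diam(H,D_L)$. If $\Delta_0\leq m^{5/6}$, take $N=Z=H$. Otherwise $\Delta_0\geq|H|^{1/(2r)}$, and Lemma \ref{flat} provides a normal subgroup $N_0$ of $H$. Every abelian section of $G$ has exponent at most $m$. By Lemmas \ref{schreier} and \ref{abelian}(i), $H/N_0$ therefore has diameter at most $Cm$. Thus $\Delta_0\leq Cm+\Delta_0^{4/5}$, which gives $\Delta_0\leq Cm$.

The subgroups $g^iN_0g^{-i}$ are normal in $H$. Their partial products increase until they are normalized by $g$. Hence $N=\prod_{0\leq i<L}g^iN_0g^{-i}$ is normal in $\langle T\rangle$. It satisfies (i), because $L\Delta_0^{4/5}\leq m^{5/6}$.

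As a quotient of $H/N_0$, the group $H/N$ has an abelian subgroup whose index and rank are at most some $d=d(r)$. So $H/N$ has a bounded number of generators, and hence a bounded number of subgroups of index at most $d$. Let $Z/N$ be their intersection. It is characteristic in $H/N$, so $Z$ is normal in $\langle T\rangle$, and (ii) holds.

For (iii) we work modulo $N$. By \eqref{chain}, $\langle D_j\rangle Z=H$ for some $j\leq[H:Z]$. Put $Y=\langle D_{j+1}\rangle\cap Z$. Then $\langle D_{j+1}\rangle=\langle D_j\rangle Y$. Moreover $Y$ is normal in $H$, since both $\langle D_{j+1}\rangle$ and the abelian group $Z$ normalize it. By the Cayley--Hamilton theorem, conjugation by $g$ on $Z$ satisfies a monic integer polynomial of degree $d$. Therefore
$$Y^*=\prod_{0\leq i<d}g^iYg^{-i}\leq\langle D_{j+d}\rangle$$
is normal in $\langle T\rangle$. Now \eqref{chain} gives $H=\langle D_j\rangle Y^*$, and we may take $J=j+d$.
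\end{proof}

A {\sl switch} in $T$ is a list $\sigma=(t_1,\ldots,t_i;a,b)$ of distinct terms of $T$, with $0\leq i<2L$. Its length is $|\sigma|=i+2$. With $u=t_1\cdots t_i$, we put $V(\sigma)=\{ua,ub\}$. For a nonempty set $X\subseteq G$ define
$$f_X(h)=\frac{|Xh\setminus X|}{|X|},\qquad
\gamma_X(T)=\max_\sigma\frac{|XV(\sigma)|-|X|}{|\sigma|\,|X|},$$
where $\sigma$ runs over the switches in $T$. Then $f_X(h^{-1})=f_X(h)$ and $f_X(hh')\leq f_X(h)+f_X(h')$. Also
\begin{equation}\label{switch}
|XV(\sigma)|=\big(1+f_X(uab^{-1}u^{-1})\big)|X| .
\end{equation}
The term $g$ may occur only once in $T$. Nevertheless, switches control conjugation by its powers.

\begin{lemma}\label{conjugation}
If $|T|\geq2L+2$, $j\leq 2L$ and $h\in D_j$, then $f_X(h)\leq(j+1)^2\gamma_X(T)$. In particular, $\gamma_X(T)=0$ implies $XH(T)=X$.
\end{lemma}

\begin{proof}
Let $h=g^iab^{-1}g^{-i}\neq1$ with $i<j$. Choose distinct terms $t_1,\ldots,t_i$ other than the terms $g,a,b$, and put $u_s=t_1\cdots t_s$. Then $g^i=vu_i$, where
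$$v=(gt_1^{-1})(u_1gt_2^{-1}u_1^{-1})\cdots(u_{i-1}gt_i^{-1}u_{i-1}^{-1}).$$
The $s$th factor comes from the switch $(t_1,\ldots,t_{s-1};g,t_s)$. Since $h=v(u_iab^{-1}u_i^{-1})v^{-1}$, equation \eqref{switch} gives
$$f_X(h)\leq\Big(2\sum_{s=1}^i(s+1)+i+2\Big)\gamma_X(T)\leq(i+2)^2\gamma_X(T).$$
The last assertion follows from $H(T)=\langle D_L\rangle$.
\end{proof}

We now come to the dichotomy. Recall that $\kappa=16^r$.

\begin{lemma}\label{dichotomy}
There is a constant $C_0=C_0(r)$ such that every sequence $T$ with $|T|\geq2L+2$ can be assigned a number $\Delta(T)$, with $0\leq\Delta(T)\leq C_0m$, having the following properties.
\begin{itemize}
\item[(i)] If $X\subseteq G$ and $|X|=\delta|H(T)|$ with $0<\delta\leq1/2$, then
$$\gamma_X(T)\geq\frac{c}{m^{9/10}+\Delta(T)\,\delta^{1/\kappa}} .$$
\item[(ii)] Let $\eta>0$, and let $m$ be large in terms of $r$ and $\eta$. If $\Delta(T)\geq\eta m$, then $T$ can be partitioned into $O_{r,\eta}(1)$ subsequences $T'$ with $|H(T')|\leq|H(T)|/\sqrt m$.
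\end{itemize}
\end{lemma}

\begin{proof}
Take $N,Z,d,J$ from Lemma \ref{subgroups}, put $k=[H:Z]$, and let bars denote images modulo $N$. By Lemma \ref{schreier}, there is a set $W\subseteq\overline D_J^{\,k}$ of representatives for $\overline H/\overline Z$, and
$$Q=\overline Z\cap\overline D_{J+d}^{\,3k+1}$$
is a symmetric generating set of $\overline Z$. Define $\Delta=\Delta(T)=\diam(\overline Z,Q)$. Lemma \ref{abelian}(i) gives $\Delta\leq dm$.

(i) Let $R=\lceil m^{3/4}+C'\Delta\delta^{1/\kappa}\rceil$, where $C'=C'(r)$ is large. Let $B\subseteq H$ be the preimage of $WQ^R$. We have $|B|\geq2|X|$: if $R\leq\Delta$, this follows from Lemma \ref{abelian}(ii), and otherwise $B=H$.

We use the averaging argument of Coulhon and Saloff-Coste \cite{CS}. Since $\sum_{h\in B}|Xh\cap X|\leq|X|^2$, some $h\in B$ satisfies $f_X(h)\geq1/2$. This $h$ is a product of at most $CR$ elements of $D_{J+d}$ and one element of $N$. Lemmas \ref{subgroups}(i) and \ref{conjugation} give
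$$\tfrac12\leq\big(CR+(2L+1)^2m^{5/6}\big)\gamma_X(T),$$
which proves (i).

(ii) By Lemma \ref{abelian}(iii), there is a nontrivial character $\chi$ of $\overline Z$ with $|\chi(z)-1|\leq C/(\eta m)$ on $Q$. Its order $q$ is at most $m$, so $\chi$ takes only $O_{r,\eta}(1)$ values on $Q$. One of them is different from $1$, so $q\geq c\eta m\geq\sqrt m$. Let
$$\overline K=\{z\in\overline Z:\chi(w\bar g^iz\bar g^{-i}w^{-1})=1\text{ for all }w\in W\text{ and }0\leq i<d\}.$$
By the Cayley--Hamilton theorem, the elements of $\overline K$ satisfy these equations for all $i\geq0$. Since $\langle T\rangle=H\langle g\rangle$ and $\overline Z$ is abelian, $\overline K$ is the intersection of all conjugates of $\ker\chi$ under $\langle T\rangle$. Its preimage $K$ is thus normal in $\langle T\rangle$, and $|K|\leq|H|/\sqrt m$.

For each term $a$ of $T$, write $\bar a\bar g^{-1}=w_az_a$ with $w_a\in W$ and $z_a\in\overline Z$. Then $z_a\in\overline D_J^{\,k+1}$. Hence $w\bar g^iz_a\bar g^{-i}w^{-1}\in Q$ for all $w\in W$ and $0\leq i<d$. Partition the terms according to $w_a$ and the values of $\chi$ on these $kd$ elements. There are $O_{r,\eta}(1)$ classes. The terms in a class $T'$ are equal modulo $K$, so $H(T')\leq K$.
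\end{proof}

\begin{lemma}\label{filling}
Let $0<\varepsilon\leq1$, let $m$ be large in terms of $r$ and $\varepsilon$, and put $\nu=\varepsilon m$. From any nonempty sequence $T$ one can delete at most $\nu$ terms so that the remaining sequence
\begin{itemize}
\item[(a)] is empty or $\nu$-full, or
\item[(b)] splits into $O_{r,\varepsilon}(1)$ subsequences $T'$ with $|H(T')|\leq|H(T)|/\sqrt m$.
\end{itemize}
For a suitable $C_1=C_1(r)$, the same holds with $\nu=C_1m$ and with only one subsequence in {\rm(b)}.
\end{lemma}

\begin{proof}
Let $C_2=C_2(r)$ be large. Take $\eta=\varepsilon/C_2$ for the first assertion and $\eta=C_0+1$ for the second, and put $\nu=C_2\eta m$. We may assume $|T|>\nu$. The steps below remove at most $C\eta m\leq\nu/2$ terms altogether, so at least $2L+2$ terms always remain.
\medskip

\noindent{\bf Step 1} We set aside a reserve.

Any sequence $U$ with $|U|\geq2L+2$ has a subsequence $B$ of length $2L+2$ with $H(B)=H(U)$. Indeed, first choose at most $L$ terms that generate $\langle U\rangle$. While $H(B)\neq H(U)$, some further term enlarges $H(B)$, and this happens at most $L$ times.

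Let $s=\lceil\sqrt m\rceil$. Remove $Ls$ such subsequences from $T$ in succession, each chosen for the sequence that remains at that moment. Their groups $H(B)$ form a descending chain. Hence $s$ consecutive ones have the same group, which we now call $H$. These $s$ subsequences form the reserve. Let $T^*$ be obtained from $T$ by deleting only the subsequences that precede the reserve. Then $H(T^*)=H$. Let $U$ be $T^*$ without the reserve. So far at most $m^{3/4}$ terms have been removed.
\medskip

\noindent{\bf Step 2} We fill more than half of a coset.

Start with $X=\{1\}$. At each stage, $X$ lies in a left coset of $H(U)$, and we put $\delta=|X|/|H(U)|$. If $\Delta(U)\geq\eta m$ at some stage, then Lemma \ref{dichotomy}(ii) gives (b). This cannot happen for $\eta=C_0+1$. So assume that $\Delta(U)<\eta m$ throughout.

As long as $\delta\leq1/2$, choose a switch $\sigma$ that attains $\gamma_X(U)$. The set $XV(\sigma)$ lies in one left coset of $H(U)$, because $H(U)$ is normal in $\langle U\rangle$. Remove the terms of $\sigma$ from $U$. Replace $X$ by the largest intersection of $XV(\sigma)$ with a left coset of the new group $H(U)$. This last replacement does not decrease the density.

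Suppose that $2^{-j-1}<\delta\leq2^{-j}$. By Lemma \ref{dichotomy}(i), the step multiplies $\delta$ by at least $1+|\sigma|/R_j$, where
$$R_j=C\big(m^{9/10}+\eta m2^{-j/\kappa}\big).$$
So at most $R_j+2L+1$ terms are used while $\delta$ is in this range. Summing over $j\in[1,L]$, we reach $\delta>1/2$ after using at most $C\eta m$ terms.

Let $X$ be the resulting set, $U_1$ the remaining sequence, and $H_1=H(U_1)$. Run the procedure again, starting from $\{1\}$ and $U_1$. It yields a set $Y$ and a remaining sequence $U_2$. With $H_2=H(U_2)$ and $y\in Y$, the set $Y$ fills more than half of $yH_2$.
\medskip

\noindent{\bf Step 3} We fill a coset of $H$.

If $|H_2|\leq|H|/\sqrt m$, then (b) holds with the single subsequence $U_2$. So assume $|H_2|>|H|/\sqrt m$.

Since $y\in\langle U_1\rangle$, the group $K=yH_2y^{-1}$ is contained in $H_1$. Thus $X$ fills more than half of some coset $xK$, and $Y$ fills more than half of $Ky$. By the pigeonhole principle, $XY$ contains $P=xKy$. This set is invariant under left multiplication by $xKx^{-1}$, and it lies in a coset of $H$.

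Take the members $B$ of the reserve in turn. If $P$ is not a whole coset of $H=H(B)$, then Lemma \ref{conjugation} gives a switch $\sigma$ in $B$ with $|PV(\sigma)|>|P|$. Replace $P$ by $PV(\sigma)$. Left invariance is preserved, so $|P|$ grows by at least $|H_2|$. After at most $s$ steps, $P$ is a coset of $H$.

We have found disjoint switches $\sigma_1,\ldots,\sigma_t$ in $T^*$, of total length at most $\nu$, such that $V(\sigma_1)\cdots V(\sigma_t)$ is a coset of $H$. All products in this set use the same number $k_0\leq\nu$ of terms. If $\nu\leq k\leq|T^*|-\nu$, multiply them by $k-k_0$ terms of $T^*$ that lie outside the switches. This shows that $\Pi_k(T^*)$ is a coset of $H$, so $T^*$ is $\nu$-full.
\end{proof}

\noindent{\bf Proof of Theorem \ref{structure}.}
We may assume $\varepsilon\leq1$. If $m$ is bounded in terms of $r$ and $\varepsilon$, partition the sequence into at most $m^r$ constant subsequences. Each of them is $\varepsilon m$-full.

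For large $m$ we prove the theorem for sequences $S$ with $|H(S)|\leq m^{j/2}$. We use induction on $j\in[0,2r]$, for all $\varepsilon$ at once. If $j=0$, then $S$ is constant. If $j\geq1$, apply Lemma \ref{filling} with $\varepsilon/2$. In case (a) we are done. In case (b) there are at most $t_0=t_0(r,\varepsilon)$ parts, and we apply the induction hypothesis to each of them with $\varepsilon/(2t_0)$. \qed

\section{Proofs of Theorems \ref{main} and \ref{general}}

\noindent{\bf Proof of Theorem \ref{general}.}
Any $|G|^2$ elements of $G$ include $\exp(G)$ equal ones. Repeatedly removing such blocks shows that $\mathsf s_n(G)\leq n+|G|^2$. We may therefore assume that $m$ is large.

If $T$ is $\nu$-full and $\nu\leq n\leq|T|-\nu$, then
$$\Pi_n(T)=g^nH(T)=H(T)\ni1 .$$
It remains to find such a $T$ in every sufficiently long sequence $S$.
\medskip

\noindent{\bf Case 1} $m\leq n\leq C_1m$.

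Let $t=t(r,1)$ and $|S|\geq m+t(C_1+1)m$. By Theorem \ref{structure}, $S$ has an $m$-full subsequence of length at least $(C_1+1)m\geq n+m$.
\medskip

\noindent{\bf Case 2} $n>C_1m$.

Let $|S|\geq n+(2r+2)C_1m$, and apply the second assertion of Lemma \ref{filling} repeatedly. As $|G|\leq m^r$, alternative (b) occurs at most $2r$ times. So we reach a $C_1m$-full subsequence of length at least $n+C_1m$. \qed
\medskip

\begin{lemma}\label{order}
If $G$ has rank at most $r$, then $|G|\leq\exp(G)^{r(r+1)}$ and $|G|\leq\mathsf M(G)^{C(r)}$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow subgroup of $G$, and let $A$ be a maximal abelian normal subgroup of $P$. Then $A$ is its own centralizer in $P$. Hence
$$|P|\leq|A|\,|\Aut A|\leq|A|^{r+1}\leq\exp(P)^{r(r+1)} .$$
Multiplying over the primes gives the first bound.

For the second, we may assume $M=\mathsf M(G)\geq2$. The Fitting subgroup $F$ is nilpotent, so $\exp(F)\leq M$ and $|F|\leq M^{r(r+1)}$. Let $F^*$ be the generalized Fitting subgroup. Then $F^*/F$ is a direct product of non-abelian simple groups. Each has even order, so there are at most $r$ of them.

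Each factor has rank at most $r$. By the classification of finite simple groups, it has bounded order, or it is of Lie type and bounded Lie rank over a field $\mathbb F_q$. In the latter case its order is at most $q^{C}$. It is a Suzuki group or has a section $\mathrm{PSL}_2(q)$, so it has an element of order at least $(q-1)/2$. Thus every factor has order at most $M^C$, and $|F^*|\leq M^C$.

Finally, $F^*$ contains its centralizer and is generated by $r$ elements. Therefore $|G|\leq|F^*|\,|\Aut F^*|\leq|F^*|^{r+1}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The lower bound is \eqref{lower}. The upper bound follows from Theorem \ref{general} with $m=\mathsf M(G)$, by the second inequality of Lemma \ref{order}. The bound $\mathsf s(G)=O_r(\exp(G))$ already follows from the first inequality, with $m=\exp(G)$. \qed

\section{Proof of Theorem \ref{davenport}}

Suppose that the theorem fails for some $r$ and $\varepsilon$. Then there is an infinite list of triples $(G,m,S)$, with $m\to\infty$, in which $G$ satisfies \eqref{hyp}, $|S|=\lceil(\log_m|G|+\varepsilon)m\rceil$, and $S$ has no nonempty product-one subsequence.

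Fix a nonprincipal ultrafilter on the indices of this list. All objects depend on the index unless they are called {\sl fixed}. Assertions, limits and the symbols $O$ and $o$ are understood along the ultrafilter. In particular, a bounded integer is fixed. If an assertion holds for every fixed positive value of a parameter, then by diagonalization it holds for some value that is $o(1)$. We write $x\gg y$ for $y=O(x)$.

For $T\mid S$ and $\Gamma\leq G$, put
$$\mu(T)=\lim|T|/m,\qquad\dim\Gamma=\lim\log_m|\Gamma| .$$
Call $T$ {\sl large} if $\mu(T)>0$. For nonempty $T$ let $e(T)=[\langle T\rangle:H(T)]$. This is the order of a cyclic group generated by the image of any term. So $e(T)\leq m$, and $e(T)$ divides $e(T')$ for every nonempty $T'\mid T$.
\medskip

\noindent{\bf Step 1} We decompose $S$ into stable subsequences.

Call a large $T$ {\sl stable} if every large $T'\mid T$ satisfies
$$\dim H(T')>\dim H(T)-\tfrac14\quad\text{and}\quad e(T')=e(T).$$
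Large subsequences of stable sequences are stable.

Suppose that a large $T$ satisfies the first of these two conditions. Then alternative (b) of Lemma \ref{filling} is impossible for $T$ whenever $\nu/m$ is fixed and small, since one of the parts would be large. Hence $T$ becomes an $o(m)$-full sequence $T^*$ after the deletion of $o(m)$ terms. We have $e(T^*)\gg m$, since otherwise $1\in\Pi_k(T^*)$ for a suitable positive multiple $k$ of $e(T^*)$. In particular, stable sequences satisfy $e(T)\gg m$.

Every large sequence contains a stable one. First choose a large subsequence $T$ for which $\dim H(T)$ exceeds the infimum by less than $1/4$. Then choose a large $T'\mid T^*$ that maximizes the bounded integer $e(T')/e(T^*)$.

Now select disjoint stable subsequences $T_1,T_2,\ldots$ of $S$. At each stage take $\mu(T_i)$ to be at least half of the supremum available. We claim that $\sum_i\mu(T_i)=\mu(S)$. Otherwise the process does not stop, and diagonalization gives a large subsequence disjoint from each $T_i$. It contains a stable one, contrary to $\mu(T_i)\to0$.

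A {\sl system} is a fixed finite number of disjoint stable sequences $T_i$, together with fixed positive integers $k_i$ dividing $e(T_i)$. Its {\sl blocks} are the elements of $A=\bigcup_i\Pi_{k_i}(T_i)$, and its group is $\langle A\rangle$. It is {\sl heavy} if $\sum_i\mu(T_i)>\dim\langle A\rangle$. Heavy systems exist, with all $k_i=1$, because $\mu(S)>\dim G$. We may therefore choose a heavy system $(T_i,k_i)$, with group $\Gamma$, such that
\begin{equation}\label{minimal}
\text{the group of every heavy system has dimension}>\dim\Gamma-\tfrac14 .
\end{equation}
Deleting a sufficiently small fixed proportion of the terms leaves a heavy system. By \eqref{minimal}, its group has index at most $\sqrt m$ in $\Gamma$.
\medskip

\noindent{\bf Step 2} A small proportion of the terms covers a ball.

We claim that terms can be deleted so that the remaining system $(T_i',k_i)$ is heavy and has the following property. Let $\Gamma'$ be its group, and let $\|\cdot\|$ be the word length with respect to its blocks and their inverses. There are $z\in\Gamma'$ and a fixed $\beta>0$ such that
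\begin{equation}\label{ball}
zh\text{ is a product of distinct deleted terms whenever }\|h\|\leq\beta m .
\end{equation}
The empty product is allowed here.

First remove, $L\lceil\sqrt m\rceil$ times in succession, the terms of at most $L$ blocks that generate the current group. Some $\lceil\sqrt m\rceil$ consecutive ones among these families of blocks generate the same group $\Gamma_0$. We keep them in reserve. All later groups lie in $\Gamma_0$.

Let $A$ be the current set of blocks. Consider the auxiliary sequence formed by the elements of $A$ and $2L+2$ copies of $1$. Its group $H$ is $\langle A\rangle$. By \eqref{switch}, its value of $\gamma_X$ is at most $2\max_{b\in A}f_X(b)$. So Lemma \ref{dichotomy}(i) gives
$$\max_{b\in A}f_X(b)\geq\frac{c}{m^{9/10}+m\delta^{1/\kappa}}\qquad\text{if }|X|=\delta|\langle A\rangle|\text{ and }0<\delta\leq\tfrac12 .$$

Proceed as in Step 2 of Lemma \ref{filling}, now multiplying by $\{1,b\}$ for a block $b$ that maximizes $f_X(b)$. Let $\theta>0$ be fixed and small. The same summation shows that a fixed density $\delta_0>0$ is reached within $\theta m$ steps. Call the resulting set $Y$. Start again from $\{1\}$, reach the density $\delta_0$, and continue for at most $\theta m$ further steps. The density cannot exceed $1$. So at some moment the current set $X$ satisfies $f_X(b)=O(1/m)$ for all current blocks $b$. Stop at this moment, and let $(T_i',k_i)$ be the remaining system.

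We have $X\subseteq x\Gamma'$ for $x\in X$. The group at the end of the first run contains $x\Gamma'x^{-1}$, so $Y$ has density at least $\delta_0$ in a left coset of $x\Gamma'x^{-1}$. By averaging, some $z_0\in\Gamma_0$ has at least $\delta_0|X|$ representations in $YX$. Then $z_0h\in YX$ whenever $f_X(h)<\delta_0$. This includes all $h$ with $\|h\|\leq\beta m$, for a small fixed $\beta>0$.

Each reserved family generates $\Gamma_0$, which acts transitively on the at most $\sqrt m$ left cosets of $\Gamma'$. So left multiplication by $\{1,b\}$, for a suitable block $b$ of the family, enlarges any nonempty proper set of cosets. Hence some product $v$ of disjoint reserved blocks satisfies $z=vz_0\in\Gamma'$. This proves \eqref{ball}.
\medskip

\noindent{\bf Step 3} Characters detect the word length.

Apply Lemma \ref{subgroups}, with $g=1$, to the auxiliary sequence of the remaining system. We obtain normal subgroups $N\leq Z$ of $\Gamma'$ such that $[\Gamma':Z]$ is fixed, $Z/N$ is abelian, and $\|\cdot\|=o(m)$ on $N$. By Lemma \ref{schreier}, $Z$ has a symmetric generating set of elements of bounded length, such that each $x\in Z$ is a product of $\|x\|$ of them. Let $Q$ be its image in $Z/N$.

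Call a character $\chi$ of $Z/N$ {\sl slow} if $|\chi(x)-1|=O(\|x\|/m)$ uniformly for $x\in Z$. A nontrivial slow character has order $\gg m$, since it is nontrivial on $Q$. A slow character is trivial on every subgroup of $Z$ on which $\|\cdot\|=o(m)$. We claim that there is a fixed number of slow characters $\chi_1,\ldots,\chi_s$ such that, for $x\in Z$,
\begin{equation}\label{bohr}
|\chi_a(x)-1|\leq1\text{ for all }a\in[1,s]\quad\text{implies}\quad\|x\|\leq\beta m/2 .
\end{equation}

This is Bogolyubov's argument. Choose a fixed $\beta'>0$ such that $\|x\|\leq\beta m/2$ whenever $xN\in Q^{\lfloor\beta'm\rfloor}$. If $\diam(Z/N,Q)\leq\beta'm$, take $s=0$. Otherwise use parts (i) and (ii) of Lemma \ref{abelian}, as in the proof of its part (iii). They give a set $P=Q^R$ with $R\leq\beta'm/4$, of density $\alpha\gg1$ in $Z/N$, with $|Pq\setminus P|=O(|P|/m)$ for all $q\in Q$.

Let $\chi_1,\ldots,\chi_s$ be the characters with $|\widehat P(\chi)|\geq\sqrt\alpha\,|P|/2$. Their number is bounded by Parseval's identity. They are slow, because $|\chi(q)-1|\,|\widehat P(\chi)|\leq2|Pq\setminus P|$. Under the hypothesis of \eqref{bohr},
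$$\operatorname{Re}\sum_\chi|\widehat P(\chi)|^4\chi(x)\geq|P|^4-\frac{\alpha|P|^2}4\,|Z/N|\,|P|>0 .$$
As $P$ is symmetric, this gives $xN\in P^4$, and \eqref{bohr} follows.
\medskip

\noindent{\bf Step 4} We pass to blocks that lie in $Z$.

Let $\Gamma_i=\langle\Pi_{k_i}(T_i')\rangle\leq\Gamma'$. The two words of a switch in $T_i'$ can be extended by the same further terms to a length divisible by $k_i$. So the element $uab^{-1}u^{-1}$ in \eqref{switch} lies in $\Gamma_i$. Lemma \ref{conjugation}, with $X=\Gamma_i$, gives $H(T_i')\leq\Gamma_i$. Since $k_i$ divides $e(T_i')$, the quotient $\langle T_i'\rangle/\Gamma_i$ is cyclic of order $k_i$, generated by any term.

Let $Z_i$ be the largest normal subgroup of $\langle T_i'\rangle$ contained in $Z\cap\Gamma_i$. It has bounded index in $\langle T_i'\rangle$. Partition $T_i'$ according to the cosets of $Z_i$, and discard the parts that are not large. Delete $o(m)$ terms to make the other parts $o(m)$-full. Let $U_1,\ldots,U_t$ be all the resulting sequences. Then
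\begin{equation}\label{mass}
\sum_{j=1}^t\mu(U_j)>\dim\Gamma' .
\end{equation}

If $U_j\mid T_i'$, let $l_j$ be the order of its terms modulo $Z_i$. This is a fixed multiple of $k_i$. We have $H(U_j)\leq Z_i$, so $l_j$ divides $e(U_j)$. Thus $(U_j,l_j)$ is a system, and its blocks lie in $Z$.

Put $n_j=e(U_j)/l_j\gg m$, and choose $b_j\in\Pi_{l_j}(U_j)$. Then $\|b_j\|=O(1)$ and $b_j^{n_j}\in H(U_j)$. By fullness, $H(U_j)=\Pi_k(U_j)\Pi_k(U_j)^{-1}$ for some multiple $k=o(m)$ of $l_j$. Hence $\|\cdot\|=o(m)$ on $H(U_j)$, and every slow character $\chi$ is trivial on $H(U_j)$. It follows that
$$\chi(b_j)=\exp\big(2\pi\mathrm i\,y_j(\chi)/n_j\big)$$
for a unique fixed integer $y_j(\chi)$. The map $y=(y_1,\ldots,y_t)$ is a homomorphism from the group of slow characters to $\mathbb Z^t$. If $y_j(\chi)=0$, then $\chi$ is trivial on $\Pi_{l_j}(U_j)$.

The map $y$ is injective. Otherwise the group of the system $(U_j,l_j)$ would lie in the kernel of a nontrivial slow character. It would then have dimension at most $\dim\Gamma'-1$, contrary to \eqref{minimal} and \eqref{mass}.
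\medskip

\noindent{\bf Step 5} We construct a product-one subsequence.

By Step 4, the products of fixed powers of $\chi_1,\ldots,\chi_s$ form a free abelian group. Let $\psi_1,\ldots,\psi_\rho$ be a basis. The fixed matrix $B=(y_j(\psi_a))_{a,j}$ has rank $\rho$. We check the hypothesis of Lemma \ref{cover} with $\lambda_j=\mu(U_j)$.

Suppose that $\rank B_I=\rho-\tau$ with $\tau\geq1$. Then there are $\tau$ slow characters whose vectors $y$ are linearly independent and vanish on $I$. Choose $\tau$ indices $j$ on which these vectors are independent. For a small fixed $c>0$, the $\tau$ characters distinguish all products $\prod_jb_j^{x_j}$ over these indices with $0\leq x_j\leq cm$. So their common kernel has dimension at most $\dim\Gamma'-\tau$. It contains the blocks of $(U_j,l_j)_{j\in I}$, and by \eqref{minimal} this system is not heavy. Therefore $\sum_{j\in I}\lambda_j\leq\dim\Gamma'-\tau$, and \eqref{mass} gives $\sum_{j\notin I}\lambda_j>\tau$.

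By Lemma \ref{schreier}, there is $w_0\in Z$ with $\|w_0z\|=O(1)$. Lemma \ref{cover} provides fixed numbers $\xi_j\in(0,\lambda_j)$ such that
$$\lim\psi_a(w_0)=\exp\Big(2\pi\mathrm i\sum_jy_j(\psi_a)\xi_j\Big)\qquad(a\in[1,\rho]).$$
Put $x_j=\lfloor\xi_jn_j\rfloor$ and $w=b_1^{x_1}\cdots b_t^{x_t}\in Z$. We have $l_jx_j\gg m$ and $l_jx_j\leq\xi_jm$. Since $U_j$ is $o(m)$-full, this gives $b_j^{x_j}\in\Pi_{l_jx_j}(U_j)$. So $w$ is the product of a nonempty subsequence that avoids the terms deleted in Step 2.

By construction, $\chi_a(ww_0^{-1})=1+o(1)$ for all $a\in[1,s]$. Hence \eqref{bohr} gives
$$\|wz\|\leq\|ww_0^{-1}\|+\|w_0z\|\leq\beta m .$$
By \eqref{ball}, the element $w^{-1}=z(wz)^{-1}$ is a product of distinct terms deleted in Step 2. Thus $S$ has a nonempty product-one subsequence, which is a contradiction. \qed

\section{Concluding Remarks}

Let $\eta(G)$ be the least length that forces a nonempty product-one subsequence with at most $\exp(G)$ terms. Padding with copies of $1$ gives
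$$\mathsf M(G)\leq\mathsf d(G)+1\leq\eta(G)\leq\mathsf s(G)-\exp(G)+1 .$$
So, for nontrivial groups of bounded rank, Theorem \ref{main} shows that $\mathsf d(G)$, $\eta(G)$, $\mathsf s(G)-\exp(G)$ and $\mathsf E(G)-|G|$ are all comparable to $\mathsf M(G)$. In particular, along a family of such groups, $\mathsf s(G)/\exp(G)\to1$ if and only if $\mathsf M(G)/\exp(G)\to0$.

Harborth's bound for $C_m^r$ shows that the constants in Theorems \ref{main} and \ref{general} must grow at least exponentially with $r$. We have not determined their growth, and Lemma \ref{flat} prevents our proof from giving explicit values. Theorem \ref{davenport} suggests a sharper question. For fixed $r$, does $\mathsf s_n(G)\leq\mathsf s(C_n^r)+o(n)$ hold for all groups $G$ of order at most $n^r$ whose exponent divides $n$?

\end{document}
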